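# The higher Witt indices of multiples of Pfister forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Shea proved that $i_1(\pi\otimes q)\ge(\dim\pi)\,i_1(q)$ when $\pi$ is a Pfister form and $\pi\otimes q$ is anisotropic. We extend this to all higher Witt indices. Apart from the last index when $\dim q$ is odd, each higher Witt index of $\pi\otimes q$ is $\dim\pi$ times a sum of higher Witt indices of $q$. We determine the whole splitting pattern of the generic Pfister multiples of $q$ when $q$ has height at most 3, dimension at most 13, odd dimension at most 25, or a non-increasing splitting pattern. We also prove that multiplication by a Pfister form preserves motivic equivalence.

## 1. Introduction

Fields have characteristic different from 2, forms are nondegenerate, and $i_W$ denotes the Witt index.

Let $q$ be an anisotropic form over $F$ of dimension $N\ge2$ and height $m$. Write $F=F_0\subset\dots\subset F_m$ for its generic splitting tower, $q=q_0,\dots,q_m$ for its kernel forms, and $i_1,\dots,i_m$ for its higher Witt indices. Put $j_k=i_1+\dots+i_k$. By Knebusch [Kn],
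$$J(q):=\{i_W(q_K):K/F\}=\{0=j_0<j_1<\dots<j_m\}.$$
A form $\varphi$ has *maximal splitting* if $\dim\varphi-i_1(\varphi)$ is a power of 2. We write $\lceil x\rceil_2$ for the least power of 2 that is at least $x$. In a "sum of numbers from a set", repetitions are allowed.

### Previous results

Let $\pi$ be an anisotropic Pfister form of dimension $d$.

* Elman and Lam [EL] proved that $d$ divides $i_W(\pi\otimes q)$. Vishik [V, §6] gave a motivic counterpart.
* Using a theorem of Roussey [R], O'Shea [O, Theorem 2.4] proved that $i_1(\pi\otimes q)\ge d\,i_1$ if $\pi\otimes q$ is anisotropic. Equality holds for generic $\pi$ [O, Proposition 3.1].
* Lorenz and Zemková [LZ] transferred these results to characteristic 2, together with the two-form inequality $i_W((\pi\otimes p)_{F(\pi\otimes q)})\ge d\,i_W(p_{F(q)})$.

O'Shea notes that he has no analogue of his theorem for the later indices of $\pi\otimes q$. He asks whether the splitting pattern is $(di_1,\dots,di_m)$ for generic $\pi$ [O, Question 3.2]. For odd $N$, a final entry $d/2$ must be appended. The introduction of [LZ] still describes the comparison of the two patterns as an unfulfilled goal, and I know of no later progress on it.

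### New results

For $n\ge1$ put
$$J_n(q)=\{2^{-n}i_W(\pi\otimes q_K): K/F,\ \pi\text{ an anisotropic $n$-fold Pfister form over }K\}.$$
This is a set of integers by [EL], and it contains $J(q)$ (see §2). Call an index $k\in\{1,\dots,m\}$ **stable** if no $J_n(q)$ meets the open interval $(j_{k-1},j_k)$. O'Shea's theorem amounts to the stability of $k=1$. His question asks whether every $k$ is stable.

**Theorem A.** Let $1\le k\le m$, and let $u\le k-1$ be the least index with $\dim q_u\le\lceil\dim q_{k-1}\rceil_2$.

* **(a)** For every $n$, the distance between any two elements of $J_n(q)\cap[j_u,j_k]$ is a sum of numbers from $\{i_{u+1},\dots,i_k\}$. In particular, $k$ is stable unless $i_k$ is a sum of two or more numbers from $\{i_{u+1},\dots,i_{k-1}\}$.
* **(b)** If $i_k>2(j_{k-1}-j_u)$, then $k$ is stable.
* **(c)** If $q_{k-1}$ has maximal splitting, then $k$ is stable.
* **(d)** If $k\ge m-1$, then $k$ is stable.

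**Corollary B.** Let $\pi$ be a Pfister form of dimension $d\ge2$ with $\pi\otimes q$ anisotropic.

1. Every higher Witt index of $\pi\otimes q$, except the last one when $N$ is odd, is $d$ times a nonempty sum of higher Witt indices of $q$. It is therefore at least $d\min_k i_k$ and divisible by $d\gcd_k i_k$.
2. If $q$ and $\pi\otimes q$ have height at least 2 and $i_2\ne2i_1$, then
$$i_1(\pi\otimes q)+i_2(\pi\otimes q)\ge d(i_1+i_2).$$

**Corollary C.** Suppose that one of the following holds:

* $m\le3$;
* $N\le13$, or $N$ is odd and $N\le25$;
* $i_k<2i_t$ whenever $t<k$ (for example, $i_1\ge\dots\ge i_m$).

Then every $k$ is stable. For $\pi=\bigotimes_{\nu=1}^n\langle1,-t_\nu\rangle$ over $F(t_1,\dots,t_n)$ or $F(\!(t_1)\!)\cdots(\!(t_n)\!)$, the splitting pattern of $\pi\otimes q$ is $(2^ni_1,\dots,2^ni_m)$, followed by $2^{n-1}$ if $N$ is odd.

Two forms of equal dimension are *motivically equivalent* if they have the same Witt index over every field extension.

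**Theorem D.** If $p$ and $q$ are motivically equivalent, then so are $\pi\otimes p$ and $\pi\otimes q$ for every Pfister form $\pi$.

I do not settle O'Shea's question for all forms. The smallest case left open is that of 14-dimensional forms whose splitting pattern begins with $(1,2)$.

## 2. Results that we quote

**(Q1) Springer.** Anisotropic forms stay anisotropic over extensions of odd degree. For forms $\varphi,\psi$ over $F$, one has $i_W(\varphi\perp t\psi)=i_W(\varphi)+i_W(\psi)$ over $F(t)$ and over $F(\!(t)\!)$.

**(Q2) Hoffmann [H].** If $\varphi$ is anisotropic and $\dim\varphi>2^s$, then $\dim\varphi-i_1(\varphi)\ge2^s$.

**(Q3) Karpenko [K1].** If $\varphi$ is anisotropic, then $\lceil i_1(\varphi)\rceil_2$ divides $\dim\varphi-i_1(\varphi)$.

**(Q4) Cycles on quadrics [EKM; K2, §2].** Put $\mathrm{Ch}=\mathrm{CH}/2$. A bar denotes extension to an algebraic closure. The Chow group of a split quadric of dimension $D$ has a basis $h^a,l_a$ with $0\le a\le D/2$. Here $h$ is the hyperplane class and $l_a$ is the class of a linear subspace of dimension $a$.

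On smooth varieties, the total Steenrod operation $S=\sum S^r$ is a ring automorphism of $\mathrm{Ch}$ commuting with pull-backs. It satisfies
$$S(h)=h(1+h),\qquad S(l_a)=l_a(1+h)^{D+1-a},\qquad S^r\xi=\xi^2\quad(\xi\in\mathrm{Ch}^r).$$
For a smooth projective morphism $f$, one has $S(f_*\xi)=f_*(S(\xi)\,c(-T_f))$.

Let $p$ be a second form, and let $X,Y$ be the projective quadrics of $q,p$. For $0\le a<\lfloor N/2\rfloor$ and $0\le b<\lfloor\dim p/2\rfloor$, write
$$(q,a)\rightsquigarrow(p,b)$$
if $\deg(\bar\alpha\cdot(l_a\times h^b))$ is odd for some $\alpha\in\mathrm{CH}(X\times Y)$. Since $q$ is anisotropic, the choice of a middle-dimensional $l_a$ does not matter.

**(Q5) Vishik's structure theorem** ([V, §4]; in the language of cycles, [K2, §4] and [EKM, §73]). The set $\{0,\dots,j_m-1\}$ is partitioned into intervals, which we call *blocks*, with these properties.

1. For $a\le b$, one has $(q,a)\rightsquigarrow(q,b)$ if and only if $a$ and $b$ lie in the same block.
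2. The $k$-th *shell* $\{j_{k-1},\dots,j_k-1\}$ is a union of blocks whose lengths lie in $\{i_1,\dots,i_k\}$.
3. If $[a,b]$ is a block, then $(q,a)\rightsquigarrow(q,b)$ has a homogeneous witness $\alpha$ such that $\bar\alpha$ is symmetric modulo 2.

In the terminology of [K2] and [EKM], the blocks are the intervals $[a,b]$ for which $h^a\times l_b$ occurs in a primordial cycle.

**Generic multiples.** Put $q^{(n)}=\bigotimes_{\nu=1}^n\langle1,-t_\nu\rangle\otimes q$ over $F(t_1,\dots,t_n)$. This form is anisotropic, and (Q1) over the fields $F_k$ gives $J(q)\subset J_n(q)$.

Given $c_1,\dots,c_n\in K^\times$, the substitution $t_\nu\mapsto c_\nu z_\nu^2$ embeds $F(t_1,\dots,t_n)$ in the rational function field $K(z_1,\dots,z_n)$. Since isotropic Pfister forms are hyperbolic, it follows that
$$J(q^{(n)})=2^nJ_n(q)\cup\{2^{n-1}N\}.\tag{1}$$

## 3. Doubling a correspondence

**Theorem 3.1.** Suppose $(q,a)\rightsquigarrow(p,b)$. For every extension $K/F$ and every $c\in K^\times$,
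$$i_W(\langle1,-c\rangle\otimes q_K)>2a\quad\Longrightarrow\quad i_W(\langle1,-c\rangle\otimes p_K)\ge2b+2.$$

**Proof.** By (Q1) we may replace $F$ and $K$ by their perfect closures. Choose an integral subvariety $Z\subset X\times Y$ with $\deg([\bar Z]\cdot(l_a\times h^b))$ odd. Its dimension is $e=N-2-a+b$.

Let $V,W$ be the spaces of $q,p$, and put
$$H_V=\{([v],[v'])\in\mathbb P(V)\times\mathbb P(V):v\perp v'\}.$$
This variety is smooth of dimension $2N-3$. The involution $\sigma$ exchanging the two factors has fixed locus $X$. Define $H_W$ likewise, and let $h_1,h_2$ be its two hyperplane classes. Over $\bar F$, choose a totally isotropic subspace $A$ of $V$ of dimension $a+1$, and put $\Lambda=\mathbb P(A)\times\mathbb P(A)\subset \bar H_V$.

We shall construct a $\sigma$-invariant cycle $\Gamma$ on $H_V\times H_W$, defined over $F$, such that
$$\deg\big(\bar\Gamma\cdot([\Lambda]\times(h_1h_2)^b)\big)\ \text{is odd}.\tag{2}$$

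*Step 1: construction of $\Gamma$.* Let $\mathcal L,\mathcal M$ be the tautological line bundles of $\mathbb P(V),\mathbb P(W)$, pulled back to $Z$. On $Z\times Z$, primes refer to the second factor. Put
$$P=\mathbb P(\mathcal L\oplus\mathcal L')\times_{Z\times Z}\mathbb P(\mathcal M\oplus\mathcal M').$$
Write its points as $(z,z',[x:x'],[y:y'])$. Here $x,x'\in V$ and $y,y'\in W$ are vectors on the isotropic lines determined by $z,z'$.

Choose linear forms $\phi$ on $V$ and $\psi$ on $W$ that do not vanish identically on $Z$. Let $T\subset P$ be the Cartier divisor
$$\phi(x)\psi(y')=\phi(x')\psi(y).$$
It has pure dimension $2e+1$. Two commuting involutions act on $P$ and preserve $T$. The first, $\epsilon$, exchanges primed and unprimed letters. The second, $\sigma$, changes the signs of $x'$ and $y'$.

Let $T^\circ\subset T$ be the open set where the four vectors $x\pm x'$, $y\pm y'$ are nonzero. Since $x,x',y,y'$ are isotropic, there is a morphism
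$$f=([x+x'],[x-x'];[y+y'],[y-y']):T^\circ\to H_V\times H_W.$$
It satisfies $f\epsilon=f$ and $f\sigma=\sigma f$. A fixed point of $\epsilon$ has $x'=\pm x$, so $\epsilon$ acts freely on $T^\circ$.

Let $\tilde T$ be the scheme-theoretic closure of the graph of $f:T^\circ/\epsilon\to H_V\times H_W$ in $(T/\epsilon)\times H_V\times H_W$. It is projective, $\sigma$ acts on it, and $f$ extends to it. Put $\Gamma=f_*[\tilde T]$.

*Step 2: fixed points.* In Steps 2 and 3 we work over $\bar F$ and fix $\omega=\sqrt{-1}$. A $\sigma$-fixed point of $T/\epsilon$ lifts to a point of $T$ fixed by $\sigma$ or by $\sigma\epsilon$. In the first case one of $x,x'$ and one of $y,y'$ vanish. In the second case $z=z'$, $x'=\pm\omega x$ and $y'=\pm\omega y$.

All these points lie in $T^\circ$. Hence the fixed locus of $\tilde T$ lies in $T^\circ/\epsilon$. It is the disjoint union of isomorphic images of
$$\begin{aligned}
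C_1&=T\cap\{x'=y'=0\}, & C_3&=T\cap\{z=z',\ x'=\omega x,\ y'=\omega y\},\\
C_2&=T\cap\{x'=y=0\}, & C_4&=T\cap\{z=z',\ x'=\omega x,\ y'=-\omega y\}.
\end{aligned}$$
Here $C_3\cong Z$, and $f|_{C_3}$ is the inclusion $Z\subset X\times Y$. Also $C_4\cong Z\cap\{\phi\psi=0\}$ has dimension less than $e$.

*Step 3: proof of (2).* Let $G=\langle\sigma\rangle$, and let $\tau$ be the first Chern class of its sign character, so that $2\tau=0$. For a quasi-projective $G$-scheme $U$, push-forward is an isomorphism
$$\mathrm{Ch}(U^G)[\tau^{\pm1}]\xrightarrow{\ \sim\ }\mathrm{CH}^G(U)[\tau^{-1}].$$
This follows from the localization sequence, as in [EG]. Indeed, $G$ acts freely on $U\setminus U^G$. Each equivariant higher Chow group of that open set is therefore the corresponding group of its quotient, and is killed by a power of $\tau$.

Write $\operatorname{loc}(U)$ for the preimage of $[U]$. It commutes with pull-back along equivariant étale maps $g:U'\to U$ with $g^{-1}(U^G)=U'^G$.

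The class $[\Lambda]\times(h_1h_2)^b$ has the equivariant lift
$$\Theta=[\Lambda]\times c_2^G(\mathcal O(1,0)\oplus\mathcal O(0,1))^b.$$
Modulo 2, the degree in (2) equals $\deg(f^*\Theta\cap\operatorname{loc}(\tilde T))$. This is a sum of contributions from $C_1,\dots,C_4$.

The intersection $\Lambda\cap X=\mathbb P(A)$ has an excess bundle of rank $N-1-a$, on which $\sigma$ acts by $-1$. The second factor of $\Theta$ restricts to $(h(h+\tau))^b$ on $Y$. Hence
$$\Theta|_{X\times Y}=\tau^{e+1}(l_a\times h^b)+(\text{terms of codimension}>e\text{ on }X\times Y).$$
Thus $C_4$ contributes zero.

The scheme $\tilde T$ is smooth at the generic points of $C_3$, because near them $T$ is a $\mathbb P^1$-bundle over the smooth locus of $Z\times Z$. The component of $\operatorname{loc}(\tilde T)$ on $C_3$ is therefore $\tau^{-e-1}[C_3]$ plus terms of smaller dimension. So $C_3$ contributes $\deg([Z]\cdot(l_a\times h^b))=1$.

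Now let $\nu\in\{1,2\}$. Put $U_1=\{x\ne0,\ y\ne0\}$ and $U_2=\{x\ne0,\ y'\ne0\}$ in $P$. Each $U_\nu$ is the total space of a rank 2 bundle $\mathcal N_\nu$ over $Z\times Z$, with $\sigma$ acting by $-1$. In $U_\nu$, the divisor $T$ is the zero scheme of a section of an equivariant line bundle $\mathcal E_\nu$ pulled back from $Z\times Z$. The equivariant Chern classes of both bundles are polynomials in $\tau$ and the first Chern classes of $\mathcal L,\mathcal M,\mathcal L',\mathcal M'$.

By étale invariance, $C_\nu$ contributes
$$\deg\big(f^*\Theta\cdot c_1^G(\mathcal E_\nu)\,c_2^G(\mathcal N_\nu)^{-1}\cap[Z\times Z]\big).$$
On this copy of $Z\times Z$, the map $f$ is $([x],[y])$ for $\nu=1$ and $([x],[y'])$ for $\nu=2$. In both cases $[\Lambda]$ is pulled back from the first factor.

Every term of the contribution therefore contains a factor $\deg(\xi\cap[Z])$ coming from the second copy of $Z$, where $\xi$ is a monomial in $c_1(\mathcal L)$ and $c_1(\mathcal M)$. This is the degree of a zero-cycle defined over $F$ on $X\times Y$. It is even because $q$ is anisotropic. Hence $C_1$ and $C_2$ contribute zero, and (2) follows.

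*Step 4: twisting.* If $c$ is a square in $K$, the conclusion is clear. Otherwise put $L=K(\sqrt c)$ and extend $q,p$ to $L/K$-hermitian forms. Their underlying quadratic forms are $\langle1,-c\rangle\otimes q_K$ and $\langle1,-c\rangle\otimes p_K$, whose Witt indices are twice the hermitian ones.

Twisting $H_V,H_W$ by $\sigma$ and $L/K$ gives the $K$-varieties $H_V^c,H_W^c$ of hermitian isotropic lines. Being $\sigma$-invariant, $\Gamma$ descends to a cycle $\Gamma^c$ on $H_V^c\times H_W^c$.

By hypothesis, the hermitian space $V_L$ has a totally isotropic subspace of dimension $a+1$. Its variety of lines is a $K$-subvariety of $H_V^c$. This subvariety has geometric class $[\Lambda]$, being a translate of $\Lambda$ under the action of $\mathrm{GL}(V)$ on the flag variety $H_V$. Applying $\Gamma^c$ to it gives, by (2), a class $\zeta\in\mathrm{CH}_{2b}(H_W^c)$ with $\deg(\bar\zeta\cdot(h_1h_2)^b)$ odd.

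Suppose the hermitian space $W_L$ has Witt index $r\le b$. Over $K(t_1,\dots,t_r)$ it has an anisotropic subform of codimension $r$, namely its anisotropic part plus $\langle t_1,\dots,t_r\rangle$. It therefore has one of codimension $b$. The variety of isotropic lines of that subform has class $(h_1h_2)^b$. Intersecting with $\zeta$ gives a zero-cycle of odd degree on this variety, contradicting (Q1). ∎

In particular:
$$\text{if }[a,b]\text{ is a block of }q,\text{ then }J(q^{(1)})\cap(2a,\,2b+2)=\varnothing.\tag{3}$$

## 4. A long shell is a single block

The use of Steenrod operations on $X^3$ follows Karpenko [K2, K3].

**Theorem 4.1.** If $k<m$ and $i_k>2j_{k-1}$, then the $k$-th shell of $q$ is a block.

**Proof.** We use induction on $k$, over all fields. The case $k=1$ is part of (Q5). Let $k\ge2$ and put
$$j=j_{k-1},\qquad i=i_k,\qquad w=j+i>3j,\qquad D=\dim X.$$
Suppose that the shell is not a block. Then every block in $[0,w-1]$ has length at most $j$.

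*Step 1: a ring of numerical classes.* Over $F_k$, the motive of $X$ is a sum of Tate motives, generated by $h^a,l_a$ for $a<w$, and a twist of the motive of the anisotropic quadric of $q_k$ [K2, §2]. In a tensor power, the summands involving this last quadric carry only cycles that are numerically trivial modulo 2.

Hence $\mathrm{Ch}(X^r_{F_k})$ modulo numerical equivalence is $R^{\otimes r}$, where
$$R=\mathbb F_2[h,\lambda]/(h^w,\lambda^2),\qquad\lambda=l_{w-1}.$$
Here $\lambda^2=0$ because $k<m$ gives $2(w-1)<D$. Push-forward along one factor extracts the coefficient of $h^{w-1}\lambda$ in that factor.

Steenrod operations preserve numerical triviality, because
$$\deg(S(\xi)\eta)=\deg\big(\xi\cdot S^{-1}(\eta\,c(T_{X^r}))\big).$$
We have $S(\lambda)=\lambda(1+h)^{N-w}$. Applying (Q3) to $q_{k-1}$ gives $N-w\equiv j\pmod{\lceil i\rceil_2}$. Therefore
$$S(\lambda)\equiv\lambda(1+h)^j\pmod{h^i\lambda}.\tag{4}$$

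Call an element of $R^{\otimes r}$ *rational* if it comes from $\mathrm{Ch}(X^r)$ over $F$. Rational elements are closed under products, permutations, pull-backs to diagonals, push-forwards along projections, and Steenrod operations. Write $x,y,z$ and $\lambda_x,\lambda_y,\lambda_z$ for the classes $h$ and $\lambda$ on the successive factors.

*Step 2: two vanishing statements.*

**(V1)** If $g\lambda_x+g'\lambda_y$ is rational, with $g,g'\in\mathbb F_2[x,y]$ homogeneous of degree $\delta\le2j$, then $g=g'=0$.

Indeed, a monomial of $g$ or $g'$ would give $(q,a)\rightsquigarrow(q,b)$ with $b<w$ and $b-a=w-1-\delta\ge j$. This requires a block of length greater than $j$.

**(V2)** Let $\gamma=\sum f_v\lambda_v$ and $\eta=\sum g_v\lambda_v$ be rational, where $v$ runs over $x,y,z$. Suppose the polynomials $f_v$ and $g_v$ are homogeneous of degrees $j$ and $j+s$, with $s\ge0$. Put $\mu=f_yg_z+f_zg_y$. Then the coefficient of $z^c$ in $\mu$ vanishes for $s\le c<w$.

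To see this, push $z^{w-1-c}\gamma\eta$ forward along the third factor. The coefficient in question becomes the coefficient of $\lambda_y$. Its degree is $2j+s-c\le2j$, so (V1) applies.

*Step 3: a cycle on $X^3$.* By induction, the $(k-1)$-st shell of $q_1$ is a block. Transport its symmetric witness to $X^2_{F_1}$, which raises all indices by $i_1$ [K2, §2]. We obtain a cycle $\rho$ of codimension $D-i+1$.

After subtracting a polynomial in hyperplane classes, its numerical class is $z^j\lambda_y+y^j\lambda_z$. Any other term would link two different shells of $q_1$, contrary to (Q5).

Lift $\rho$ to $X^3$ along the generic point of the first factor. Terms containing two $\lambda$'s have codimension greater than $D$, so they cannot occur. After subtracting another polynomial in hyperplane classes, we obtain a rational element $\gamma=\sum f_v\lambda_v$. The $f_v$ are homogeneous of degree $j$, and
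$$f_y(0,y,z)=z^j,\qquad f_z(0,y,z)=y^j.$$
In particular, $f_y$ and $f_z$ are coprime.

Apply (V2) with $s=0$ and $\eta$ a permutation of $\gamma$. It gives $f_yg_z=f_zg_y$, so $(g_y,g_z)$ is either zero or $(f_y,f_z)$. The transpositions $(y\,z)$ and $(x\,y)$ thus give
$$f_y(x,y,z)=f_z(x,z,y),\qquad f_z(x,y,z)=f_z(y,x,z).$$
Hence $f_z(x,0,z)=x^j$, and neither $y$ nor $z$ divides $f_yf_z$. Restricting $\gamma$ to the diagonal of the first two factors and using (V1) gives $f_z(x,x,z)=0$.

*Step 4: the contradiction.* The polynomials $z^jf_z$ and $y^jf_y$ are coprime and are exchanged by $y\leftrightarrow z$. Write
$$z^jf_z=A^\kappa,\qquad y^jf_y=B^\kappa,$$
where $\kappa$ is a power of 2 and $A,B$ are not squares. Then $\kappa$ divides $j$.

Let $S$ act on $\mathbb F_2[x,y,z]$ by $v\mapsto v+v^2$, and put $E_r=A\,S^rB+B\,S^rA$. We claim that $E_1$ and $E_2$ are not both zero.

Suppose they are. Extend the $S^r$ to rational functions by the Cartan formula. Then $S^1$ and $S^2$ kill $A/B$. So $A/B$ is killed by the derivations
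$$\sum v\,\partial_v,\qquad S^1=\sum v^2\partial_v,\qquad S^1S^2+S^2S^1=\sum v^4\partial_v,$$
the first because $A/B$ is homogeneous of degree zero. The matrix with rows $(v,v^2,v^4)$ has nonzero determinant, so all partial derivatives of $A/B$ vanish. Thus $A/B$ is a square. By coprimality so is $A$, which is false. This proves the claim.

Choose $r\in\{1,2\}$ with $E_r\ne0$. The ideals $(x+y)$, $(x+z)$, $(y+z)$ are $S$-stable and contain $A$, $B$, $A+B$ respectively. Hence $(x+y)(x+z)(y+z)$ divides $E_r$.

Put $s=r\kappa\le2j<i$ and $\eta=S^s\gamma$. By (4), $\eta=\sum g_v\lambda_v$ with $v^jg_v=S^s(v^jf_v)$. The polynomial $\mu$ of (V2) therefore satisfies
$$y^jz^j\mu=E_r^\kappa.$$
So $\mu$ is nonzero, has degree $2j+s$, and is divisible by $\big((x+y)(x+z)(y+z)\big)^\kappa$. Its degree $c$ in $z$ satisfies
$$s\le2\kappa\le c\le2j+s-\kappa\le3j<w.$$
This contradicts (V2). ∎

## 5. Discarding the large kernel forms

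The next lemma gains a factor of 2 in Hoffmann's separation theorem under an extra hypothesis. Its proof uses the halved-degree method of Karpenko and Merkurjev [KM].

**Lemma 5.1.** Let $s\ge1$. Let $\theta,\varphi$ be anisotropic forms over $F$ with $\dim\theta\le2^{s+1}$ and $\dim\varphi>2^s$. Suppose that over some extension $K/F$ the form $\theta$ is hyperbolic and $\varphi$ is anisotropic. Then $\theta_{F(\varphi)}$ is anisotropic.

**Proof.** We may add to $\theta$ binary forms $\langle t,-t'\rangle$ in new variables, adjoining $\sqrt t$ and $\sqrt{t'}$ to $K$. We may also replace $\varphi$ by a subform. So assume $\dim\theta=2^{s+1}$ and $\dim\varphi=2^s+1$. The quadrics $Q$ of $\varphi$ and $Y$ of $\theta$ then have dimensions $\delta=2^s-1$ and $2\delta$.

On a complete variety whose closed points all have even degree, there is a homomorphism $\frac12\deg:\mathrm{Ch}_0\to\mathbb F_2$. This applies to $Y$, to $Q\times Y$ and to $(Q\times Y)_K$.

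Suppose there is a rational map $Q\dashrightarrow Y$. Let $\gamma\in\mathrm{CH}_\delta(Q\times Y)$ be the class of its graph, and let $\xi\in\mathrm{CH}^\delta(Y)$ be the push-forward of $\gamma$. Since $Y_K$ is split,
$$\gamma_K=\sum_{a=0}^\delta\gamma_a\times l_a+\gamma'\times h^\delta,$$
with $\gamma_a\in\mathrm{CH}^a(Q_K)$, $\gamma_0=1$ and $\gamma'\in\mathrm{CH}^\delta(Q_K)$. The zero-cycles $\gamma_\delta$ and $\gamma'$ have even degree. So $\xi_K$ is divisible by 2, and 4 divides $\deg\xi^2$.

Let $\zeta\in\mathrm{Ch}_0(Q\times Y)$ be the zero-dimensional component of $S(\gamma)\,c(-T_Q)$. It pushes forward to $S^\delta\xi=\xi^2$. Hence $\frac12\deg\zeta=0$.

Now compute over $K$. For $0<a\le\delta$, Lucas's theorem gives
$$S^a(l_a)=\binom{2^{s+1}-1-a}{a}l_0=0.$$
Also $S^\delta(h^\delta)=h^{2\delta}=0$ in $\mathrm{Ch}(Y_K)$. Therefore
$$\zeta_K=c_\delta(-T_Q)\times l_0=\binom{2\delta+1}{\delta}h^\delta\times l_0=h^\delta\times l_0.$$
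This gives $\frac12\deg\zeta=1$, a contradiction. ∎

Write $\mathcal D(\varphi)$ for the set of dimensions of the kernel forms of $\varphi$.

**Proposition 5.2.** Let $s\ge1$, and let $u$ be the least index with $\dim q_u\le2^s$. Then
$$\mathcal D(q^{(1)})\cap[0,2^{s+1}]=\mathcal D\big((q_u)^{(1)}\big).$$

**Proof.** The inclusion $\supset$ holds because $(q_u)^{(1)}$ is the anisotropic part of $q^{(1)}$ over $F_u(t)$. Both sides contain 0.

Let $\theta$ be a kernel form of $q^{(1)}=\langle1,-t\rangle\otimes q$ with $0<\dim\theta\le2^{s+1}$. Let $E/F(t)$ be the corresponding field of the generic splitting tower. The earlier kernel forms have dimension at least 4 and become hyperbolic when $\sqrt t$ is adjoined. So $E(\sqrt t)$ is purely transcendental over $F(\sqrt t)$.

Put $E_0=E$ and $E_{v+1}=E_v(q_v)$ for $v<u$. By induction, $E_v$ contains $F_v(t)$ and $E_v(\sqrt t)$ is purely transcendental over $F_v$. Over $E_v(\sqrt t)$, the form $q_v$ is therefore anisotropic, while $\theta$ is hyperbolic.

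Applying Lemma 5.1 for $v=0,\dots,u-1$ shows that $\theta$ is anisotropic over $E_u$. There it is Witt equivalent to $(q_u)^{(1)}$, so $\dim\theta\in\mathcal D((q_u)^{(1)})$. ∎

## 6. Proofs of the main results

### Theorem A(c)

We may assume $i_k\ge2$. Write $\dim q_{k-1}=2^s+i_k$, so that $\dim q_k=2^s-i_k$ and $s\ge1$.

By Proposition 5.2, the largest element of $\mathcal D(q^{(1)})$ not exceeding $2^{s+1}$ is $2^{s+1}-2i_k$. Let the next larger element be $2^{s+1}+v$. Since $2\dim q_{k-1}\in\mathcal D(q^{(1)})$, we have $0<v\le2i_k$.

The kernel form of dimension $2^{s+1}+v$ has first Witt index $(v+2i_k)/2$. By (Q2) this is at most $v$. Hence $v=2i_k$.

So $2j_{k-1}$ and $2j_k$ are consecutive in $J(q^{(1)})$, and the corresponding kernel form again has maximal splitting. Iterate and use (1). ∎

By [Kn, Theorem 5.8], $q_{m-1}$ is a Pfister neighbour of dimension $2^\nu$ or $2^\nu-1$ for some $\nu$. It has maximal splitting, so $k=m$ is stable.

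### Theorem A(a) and (b)

Take any $s\ge1$, let $u$ be least with $\dim q_u\le2^s$, and let $k>u$. Proposition 5.2 shows that the elements of $J(q^{(1)})$ with kernel dimension at most $2^{s+1}$ form the set
$$2j_u+J\big((q_u)^{(1)}\big).$$
Apply (Q5), (3) and Theorem 4.1 to $q_u$, whose higher Witt indices are $i_{u+1},\dots,i_m$. We obtain three facts.

1. The least element of $J(q^{(1)})$ with kernel dimension at most $2^{s+1}$ is $2j_u$.
2. Distances between elements of $J(q^{(1)})\cap[2j_u,2j_k]$ are sums of numbers from $\{2i_{u+1},\dots,2i_k\}$.
3. If $k<m$ and $i_k>2(j_{k-1}-j_u)$, then $2j_{k-1}$ and $2j_k$ are consecutive in $J(q^{(1)})$.

By fact 1, we can repeat the argument with $(q,s,j_u,j_k)$ replaced by $(q^{(1)},s+1,2j_u,2j_k)$. By fact 2, the higher Witt indices of $q^{(1)}$ in this range are themselves sums of numbers from $\{2i_{u+1},\dots,2i_k\}$. Induction on $n$ and (1) prove (a).

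In the situation of fact 3, both sides of the inequality double, so its hypothesis passes to $q^{(1)}$. This proves (b) for $k<m$. The case $k=m$ was proved above. ∎

### Theorem A(d)

It remains to treat $k=m-1$ with $i=i_k\ge2$. Write $\lceil i\rceil_2=2^e$, and let $\dim q_k$ be $2^\nu$ or $2^\nu-1$. By (Q3), $2^e$ divides $\dim q_k+i$.

If $e>\nu$, then $\dim q_k+i=2^e$, and (c) applies. If $e\le\nu$, the divisibility forces $\dim q_k=2^\nu$ and $i=2^e$. There are three cases.

* If $e=\nu$, then (c) applies.
* If $e=\nu-1$, then $\dim q_{k-1}=2^{\nu+1}$. So $u=k-1$, and (b) applies.
* If $e\le\nu-2$, then $\dim q_{k-1}\le3\cdot2^{\nu-1}$. The form $q$ has degree $\nu$, so $q\in I^\nu F$ by [OVV, Theorem 4.3]. Its $n$-fold Pfister multiples lie in $I^{n+\nu}$. No anisotropic form in $I^{n+\nu}$ has dimension strictly between $2^{n+\nu}$ and $3\cdot2^{n+\nu-1}$ ([V, Theorem 6.4]; see also [K2]). Hence $k$ is stable. ∎

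### Corollary B

For $d=2^n$ we have $J(\pi\otimes q)\subset dJ_n(q)\cup\{dN/2\}$, and $dN/2\in dJ_n(q)$ when $N$ is even. Two consecutive elements of $J_n(q)$ lie in a common interval $[j_{k-1},j_k]$. Theorem A(a) now gives part 1.

The index 1 is stable by A(a). If the index 2 is not stable, A(a) shows that $i_2$ is a multiple of $i_1$ with $i_2\ge2i_1$. Then A(b) gives $i_2=2i_1$. This proves part 2. ∎

### Corollary C

If $m\le3$, use A(d) and the stability of the index 1. If $i_k<2i_t$ for all $t<k$, use A(a).

For the dimension bounds, suppose $k$ is not stable. Put $M=\dim q_{k-1}$, $i=i_k\ge2$ and $2^s=\lceil M\rceil_2$. By A(b),
$$M+i\le\dim q_u\le\min(N,2^s).$$
By A(c) and (Q2), $M-i>2^{s-1}$. In particular $i<2^{s-1}$, so (Q3) gives $M-i\ge2^{s-1}+\lceil i\rceil_2$. Therefore
$$2^{s-1}+\lceil i\rceil_2+2i\le\min(N,2^s).$$
Since $i\ge2$, this forces $2^{s-1}\ge8$ and $N\ge14$. If $N$ is odd, then $i$ is odd because $M-i$ is even. Then $i\ge3$, which forces $2^{s-1}\ge16$ and $N\ge27$.

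So every $k$ is stable under the stated hypotheses. For generic $\pi$, each value $2^nj_k$ occurs as a Witt index of $\pi\otimes q$ by (Q1). The value $2^{n-1}N$ occurs when $\pi$ splits. Stability excludes all other values. ∎

### Theorem D

By induction it suffices to treat $\pi=\langle1,-c\rangle$. Passing to anisotropic parts, we may assume that $p$ and $q$ are anisotropic of dimension $N\ge2$, the cases $N\le1$ being clear.

By Vishik's criterion [V, §4; EKM, §93], there is a correspondence $\alpha$ inducing an isomorphism of the Chow motives of $X$ and $Y$. For each $a<\lfloor N/2\rfloor$, the class $\alpha_*(l_a)$ has odd degree. Otherwise it would be, modulo 2, either zero or a power of $h$. Applying $\alpha^{-1}$ would then show that $l_a$ is defined over $F$ modulo 2, contradicting (Q1).

Thus $(q,a)\rightsquigarrow(p,a)$, and symmetrically $(p,a)\rightsquigarrow(q,a)$.

Let $K/F$ be an extension. If $c$ is a square in $K$, both products are hyperbolic. Otherwise their Witt indices are even and at most $2\lfloor N/2\rfloor$, and Theorem 3.1 shows that they are equal. ∎

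## References

* [EG] D. Edidin, W. Graham, *Equivariant intersection theory*, Invent. Math. 131 (1998); and *Localization in equivariant intersection theory and the Bott residue formula*, Amer. J. Math. 120 (1998).
* [EKM] R. Elman, N. Karpenko, A. Merkurjev, *The Algebraic and Geometric Theory of Quadratic Forms*, AMS Colloq. Publ. 56, 2008.
* [EL] R. Elman, T. Y. Lam, *Pfister forms and K-theory of fields*, J. Algebra 23 (1972).
* [H] D. Hoffmann, *Isotropy of quadratic forms over the function field of a quadric*, Math. Z. 220 (1995).
* [K1] N. Karpenko, *On the first Witt index of quadratic forms*, Invent. Math. 153 (2003).
* [K2] N. Karpenko, *Holes in $I^n$*, Ann. Sci. École Norm. Sup. 37 (2004); arXiv:math/0312273.
* [K3] N. Karpenko, *A relation between higher Witt indices*, Linear Algebraic Groups preprint server, no. 141 (2004).
* [KM] N. Karpenko, A. Merkurjev, *Rost projectors and Steenrod operations*, Doc. Math. 7 (2002).
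* [Kn] M. Knebusch, *Generic splitting of quadratic forms, I*, Proc. London Math. Soc. 33 (1976).
* [LZ] N. Lorenz, K. Zemková, *Isotropy indices of Pfister multiples in characteristic two*, arXiv:2401.12515.
* [O] J. O'Shea, *Multiples of Pfister forms*, J. Algebra 449 (2016). Numbering refers to arXiv:1502.02543.
* [OVV] D. Orlov, A. Vishik, V. Voevodsky, *An exact sequence for $K^M_\ast/2$ with applications to quadratic forms*, Ann. of Math. 165 (2007).
* [R] S. Roussey, *Isotropie, corps de fonctions et équivalences birationnelles des formes quadratiques*, thesis, Université de Franche-Comté, 2005.
* [V] A. Vishik, *Motives of quadrics with applications to the theory of quadratic forms*, in Lecture Notes in Math. 1835, Springer, 2004.
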